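\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\fs}{\mathrm{FS}}
\newcommand{\pd}{\mathrm{PD}}
\newcommand{\ipd}{\mathrm{invPD}}
\newcommand{\lz}{\mathrm{LZ}}
\newcommand{\pl}{\mathrm{plogon}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Online compression, pushdown compression, and Lempel-Ziv:\\
all attainable ratios and the exact range of incomparability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mayordomo, Moser and Perifel proved that the Lempel-Ziv algorithm LZ78, pushdown compressors, and online compressors with polylogarithmic space are pairwise incomparable on infinite sequences. We find the optimal range of space for this result. Lempel-Ziv and online compressors with space $O(s(n))$ are incomparable whenever $s=\Omega(\log n)$ and $s=o(n/\log n)$. Below this range Lempel-Ziv is never worse, and above it Lempel-Ziv is never better. Pushdown compressors are incomparable with online compressors for all unbounded sublinear space bounds.

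More generally, we determine all the values that the best-case and worst-case ratios of finite-state, pushdown, Lempel-Ziv and online compression can take together on one sequence. The answer is an explicit polytope, which changes at the three thresholds $\log n$, $n/\log n$ and $n$.
\end{abstract}

\section{Introduction}

A compressor working on a very long stream cannot keep everything it has read, so its performance depends on how its memory is organized. It may use a stack, as compressors for XML do. It may use a small general purpose memory, as in the data stream model. Or it may build a dictionary, as the Lempel-Ziv algorithm does. Ziv and Lempel \cite{ZL78} showed that their algorithm is at least as good as any finite-state compressor on every infinite sequence.

Mayordomo, Moser and Perifel \cite{MMP}, extending \cite{AMMP,MM}, showed that there is no such ordering among Lempel-Ziv, pushdown compressors, and online compressors with polylogarithmic space (plogon). For each ordered pair of these methods they built a sequence on which the first outperforms the second. Four of the separations give ratio $0$ against $1$. The two in which the stack wins give $1/2$ against $1-\epsilon$. Two questions remain. For which amounts of memory does the incomparability hold? And which combinations of ratios can a single sequence have?

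In this paper we answer both. Write $f,p,\ell,g$ for the ratios of finite-state compressors, pushdown compressors, Lempel-Ziv, and online compressors with space $O(s(n))$, where $s$ is unbounded. These ratios always satisfy
\begin{equation}\label{e.base}
0\le \ell\le f\le 1,\qquad 0\le g\le f,\qquad f/2\le p\le f,
\end{equation}
together with a condition that depends on the growth of $s$:
\begin{center}
\begin{tabular}{c|l|l}
range & space bound & further condition\\ \hline
I & $s=o(\log n)$ & $\ell\le g$\\
II & $s=\Omega(\log n)$ and $s=o(n/\log n)$ & none\\
III & $s=\Omega(n/\log n)$ and $s=o(n)$ & $g\le\ell$\\
IV & $s=\Omega(n)$ & $g\le \ell$ and $g\le p$
\end{tabular}
\end{center}
Our main result, Theorem \ref{t.main}, is that there is no other restriction. The best-case and the worst-case ratios can be any two solutions such that the first is coordinatewise at most the second. In particular, throughout range II each of the three methods of \cite{MMP} beats the other two on one and the same sequence, by the largest possible margin.

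The memory needed for one-pass compression has been studied by Gagie and Manzini \cite{GM} and by Gagie \cite{Gag07,Gag12}, mainly in terms of empirical entropy and grammar size. Their lower bounds, like that of \cite{MMP} for Lempel-Ziv against plogon, repeat a hard string $u$ that does not fit in memory, and we use the same substitution argument. However, the estimate in \cite{MMP} for Lempel-Ziv on $u^t$ gives ratio $0$ only when $t$ is much larger than $\log^2n$. This limits that construction to space $o(n/\log^2 n)$. To reach $o(n/\log n)$ we first teach Lempel-Ziv a list of random words and then reuse them while keeping its parsing synchronized. Steering the parsing with lists of prefixes and adaptive insertions is an idea we take from Lagarde and Perifel \cite{LP}. The matching upper bound stores only the shape of the dictionary, in the manner of succinct trees \cite{Jac}; for small-space computation of the Lempel-Ziv output itself see \cite{JSS}.

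For stacks, a gain by a factor of two over finite-state machines was exhibited by Doty and Nichols \cite{DN} in the setting of gamblers, and they asked whether more is possible. We need the bound $f\le 2p$ for compressors and include a proof. The pushdown compressor in our construction is the cancellation transducer of Carton and Perifel \cite{CP}, applied to blocks of symbols.

Section \ref{s.prel} fixes notation and Section \ref{s.models} presents the three models. Section \ref{s.main} states the main theorem, proves the inequalities, and constructs the sequences. Section \ref{s.concl} lists what remains open.

\section{Preliminaries}\label{s.prel}

The alphabet $\Sigma$ has $\sigma\ge2$ symbols, among them $0$ and $1$. All logarithms are to base $\sigma$. The reverse of a string $x$ is $x^{-1}$, and $S[1..n]$ is the prefix of length $n$ of $S\in\Sigma^\infty$. For $C:\Sigma^*\to\Sigma^*$ put
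\[
\rho_C(S)=\liminf_{n\to\infty}\frac{|C(S[1..n])|}{n},\qquad
R_C(S)=\limsup_{n\to\infty}\frac{|C(S[1..n])|}{n}.
\]
The best-case ratio $\rho$ and the worst-case ratio $R$ of a family of compressors are the infima of these numbers over the family. A family $X$ \emph{beats} a family $Y$ on $S$ if $R_X(S)<\rho_Y(S)$. Two families are \emph{incomparable} if each beats the other on some sequence. Vectors are compared coordinatewise.

\begin{notation}
$K(x\mid y)$ is prefix Kolmogorov complexity, with programs written over $\Sigma$. We use the following standard facts \cite{LV}. First, $K(x)\le|x|+O(\log|x|)$. Second, for fixed $w$ and uniformly random $u\in\Sigma^m$, the event $K(u\mid w)\le m-d$ has probability at most $\sigma^{-d}$. Third, $K(x,y)\le K(x)+K(y\mid x)+O(1)$, and the reverse inequality holds up to $O(\log|xy|)$.
\end{notation}

A graph on the vertices $0,\dots,r$ is \emph{non-crossing} if it has no edges $\{i,j\},\{i',j'\}$ with $i<i'<j<j'$. Such a graph is outerplanar, so it has at most $2r$ edges.

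\section{Three models of compression}\label{s.models}

We use the models of \cite{MMP}, except that the space bound of online compressors becomes a parameter. Constants in $O(\cdot)$ may depend on $\Sigma$ and on the compressor under consideration.

\subsection{Pushdown compressors}

A bounded pushdown compressor $C$ is a deterministic pushdown transducer, defined on all inputs, which writes a string whenever it reads a symbol. Between two input symbols it makes a bounded number of $\lambda$-moves, which read and write nothing. Let $q(w)$ be its state after reading $w$.

\begin{definition}
The family $\pd$ consists of the bounded pushdown compressors with an endmarker $\$$ for which $w\mapsto(C(w\$),q(w))$ is one-to-one. The family $\ipd$ consists of those without endmarker for which a pushdown transducer computes $w$ from $(C(w),q(w))$. The family $\fs$ consists of those that use neither the stack nor an endmarker and for which $w\mapsto(C(w),q(w))$ is one-to-one.
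\end{definition}

The output on $\$$ has bounded length and does not affect the ratios. For lower bounds it is convenient to have a normal form. A \emph{simple machine} starts with an empty stack and reads one symbol per step. The state and the input symbol determine the output and one action: push a given symbol, pop, or do nothing. Together with the popped symbol, if any, they also determine the next state. We require that the machine never tries to pop an empty stack, and that the total output and the final state determine the input.

\begin{lemma}\label{l.simple}
For each $C$ in $\pd$ there is a simple machine that writes the same string as $C$ on every input symbol.
\end{lemma}

\begin{proof}
Choose $d$ so that reading a symbol, together with the subsequent $\lambda$-moves, inspects only the top $d$ stack symbols and changes the height by at most $d$. Keep the top of the stack of $C$ in a buffer in the finite control. Keep the rest on the new stack, in blocks of $d$ symbols.

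After simulating a step, push the bottom $d$ symbols of the buffer if it holds more than $3d$. Pop a block into the buffer if it holds fewer than $d$ and the new stack is not empty. A flag in the control, saved with every pushed block, records whether the new stack is empty. The new state determines the state and the top symbol of $C$, hence its output on $\$$. So the output and the final state determine the input.
\end{proof}

A finite-state compressor is a simple machine that never pushes or pops.

\subsection{Online compressors with bounded space}

A \emph{space bound} is a nondecreasing unbounded function $s$ with positive integer values, such that $s(n)$ can be computed in space $O(s(n))$ from a read-only binary representation of $n$.

\begin{definition}
An \emph{online compressor with space $O(s)$} is a deterministic Turing machine that computes a one-to-one function $\Sigma^*\to\Sigma^*$ as follows. It reads its input $x$ once, from left to right, and detects its end. It has $|x|$ in binary on a read-only tape, has a write-only output tape, and uses $O(s(|x|))$ work space.
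\end{definition}

The ratios of this family are $\rho_s$ and $R_s$. We write $\rho_{\log},R_{\log}$ for logarithmic space and $\rho_{\pl},R_{\pl}$ for polylogarithmic space.

A \emph{configuration} consists of the state, the work tapes with their heads, and the head position on the tape holding $n=|x|$. It takes $O(s(n)+\log\log n)$ symbols to write down. We use the substitution argument of \cite{GM,MMP} in the following form.

\begin{lemma}\label{l.subst}
Fix an online compressor and an input $x$ of length $n$. A substring $y$ of $x$ is determined by $n$, by $|y|$, by the configurations on entering and leaving $y$, and by the output written in between. In particular this output has length at least $K(y)-O(s(n)+\log n)$.
\end{lemma}

\begin{proof}
A different string with the same data could replace $y$ in $x$ without changing the total output. So $y$ is the only such string, and it can be found by exhaustive search.
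\end{proof}

\subsection{The Lempel-Ziv algorithm}

LZ78 cuts its input into \emph{phrases}. Each phrase is the shortest nonempty prefix of the remaining input that is not yet in the dictionary, and it is then added to the dictionary. Thus the phrases are distinct, except possibly the last one, and every nonempty proper prefix of a phrase is an earlier phrase. A phrase is coded by its last symbol and a pointer to its longest proper prefix.

Let $P(x)$ be the number of phrases of $x$ and let $n=|x|$. Since the phrases are distinct, $P(x)=O(n/\log n)$. As usual we take the pointer code to be asymptotically optimal, so that the output has length $(1+o(1))P(x)\log P(x)$. Since $P(x)\log(n/P(x))=o(n)$, this gives
\begin{equation}\label{e.lz}
|\lz(x)|=P(x)\log n+o(n).
\end{equation}

\section{The joint performance of Lempel-Ziv, online compressors and pushdown compressors}\label{s.main}

For $s$ in one of the ranges I--IV, let $\Pi_s$ be the set of vectors $(f,p,\ell,g)$ that satisfy \eqref{e.base} and the further condition listed for that range in the introduction.

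\begin{theorem}\label{t.main}
Let $s$ be a space bound in one of the ranges I--IV, and let $\alpha,\beta\in\mathbb R^4$. There is a sequence $S$ with
\[
\bigl(\rho_{\fs},\rho_{\pd},\rho_{\lz},\rho_s\bigr)(S)=\alpha
\quad\text{and}\quad
\bigl(R_{\fs},R_{\pd},R_{\lz},R_s\bigr)(S)=\beta
\]
if and only if $\alpha,\beta\in\Pi_s$ and $\alpha\le\beta$.

The sequence can be chosen so that the two $\ipd$ ratios equal the two $\pd$ ratios and, in ranges II and III, so that $\rho_{\log}(S)=\rho_s(S)$ and $R_{\log}(S)=R_s(S)$.
\end{theorem}

Taking $\alpha=\beta$ at suitable vertices of $\Pi_s$ gives the optimal separations.

\begin{corollary}
For every space bound $s$ in range II there are sequences $S_1,S_2,S_3$ with
\begin{align*}
R_{\lz}(S_1)&=0, & \rho_{\pd}(S_1)&=\rho_s(S_1)=1,\\
R_{\log}(S_2)&=0, & \rho_{\pd}(S_2)&=\rho_{\lz}(S_2)=1,\\
R_{\ipd}(S_3)&=\half, & \rho_{\lz}(S_3)&=\rho_s(S_3)=1.
\end{align*}
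Online compressors with space $O(s)$ are incomparable with Lempel-Ziv in range II and in none of the other ranges. They are incomparable with pushdown compressors in ranges I--III and not in range IV.
\end{corollary}

For the three methods of \cite{MMP} the complete answer is as follows.

\begin{corollary}
Two triples in $[0,1]^3$ are $(\rho_{\pd},\rho_{\lz},\rho_{\pl})(S)$ and $(R_{\pd},R_{\lz},R_{\pl})(S)$ for some $S$ if and only if the first is at most the second and each, written $(p,\ell,g)$, satisfies $\max\{\ell,g\}\le2p$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{e.base} with logarithmic space. For sufficiency, extend each triple by $f=\max\{p,\ell,g\}$ and apply Theorem \ref{t.main} with $s=\lceil\sqrt n\,\rceil$. The plogon ratios lie between those for space $\sqrt n$ and those for space $\log n$, which agree.
\end{proof}

Sections \ref{s.thresholds} and \ref{s.two} prove that the conditions of Theorem \ref{t.main} are necessary. Sections \ref{s.passes}--\ref{s.online} prove that they are sufficient.

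\subsection{Lempel-Ziv is universal below space $\log n$ and is matched in space $n/\log n$}\label{s.thresholds}

The first threshold comes from the counting argument of Ziv and Lempel \cite{ZL78}, which tolerates $n^{o(1)}$ states.

\begin{lemma}\label{l.small}
If $C$ is an online compressor with space $o(\log n)$, then $|\lz(x)|\le|C(x)|+o(|x|)$.
\end{lemma}

\begin{proof}
Let $n=|x|$ and $\delta>0$. There are $n^{o(1)}$ configurations. At most $n/\log^2n$ phrases are longer than $\log^2n$. By Lemma \ref{l.subst}, at most $n^{1-\delta+o(1)}$ of the other phrases make $C$ write fewer than $(1-\delta)\log n$ symbols. Hence
\[
|C(x)|\ge(1-\delta)\bigl(P(x)-o(n/\log n)\bigr)\log n .
\]
Now use \eqref{e.lz} and let $\delta$ tend to $0$.
\end{proof}

For the second threshold, observe that the order in which phrases entered the dictionary is irrelevant to the length of the output. Without that order the dictionary takes a constant number of bits per phrase.

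\begin{lemma}\label{l.large}
There is an online compressor $C$ with space $O(n/\log n)$ such that $|C(x)|=|\lz(x)|+o(|x|)$.
\end{lemma}

\begin{proof}
Store the dictionary as a trie. List its nodes in preorder, and for each node give $\sigma$ bits that say which children exist. This takes $O(P(x))=O(n/\log n)$ bits. Moving to a child and inserting a leaf are done by scanning and shifting this list, with counters of length $O(\log n)$.

The compressor first writes $n$ in self-delimiting form. For each phrase it writes the current preorder rank of the longest proper prefix, using $\lceil\log(n+1)\rceil$ symbols, followed by the last symbol. A decoder can maintain the same trie, so $C$ is one-to-one. The length of the output follows from \eqref{e.lz}.
\end{proof}

\subsection{Pushdown compressors gain at most a factor of two}\label{s.two}

The run of a stack machine can be cut into intervals, each of which receives information from at most one earlier interval. We use this decomposition here and again in Section \ref{s.passes}.

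Consider a run of a simple machine. For an interval $I$ of input positions, let $x_I$ be the input on $I$ and let $c(I)$ be the length of the output on $I$. Let $\gamma_I$ be the list of symbols that are popped during $I$ and were pushed before $I$. Call $I$ \emph{closed} if $\gamma_I$ is empty.

\begin{lemma}\label{l.cut}
Let the input be divided into consecutive windows $W_0,W_1,\dots,W_r$, where $W_0$ is arbitrary and the others have length at most $N$, with $N\ge2$. Then $W_1,\dots,W_r$ can be cut into at most $9r$ intervals, each of which satisfies
\begin{equation}\label{e.decode}
K(x_I\mid\gamma_I)\le c(I)+O(\log N)
\end{equation}
and belongs to exactly one of the following classes:
\begin{enumerate}
\item unpaired closed intervals;
\item unpaired intervals $J$ such that $\gamma_J$ is nonempty and was pushed in $W_0$;
\item members of disjoint pairs $(I,J)$, where $I$ is closed, $J$ lies in a later window, and
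\begin{equation}\label{e.pair}
K(x_J\mid x_I)\le c(J)+O(\log N).
\end{equation}
\end{enumerate}
Any two windows are joined by at most one pair, and the resulting graph on the windows is non-crossing.
\end{lemma}

\begin{proof}
For \eqref{e.decode}, describe $|I|$, the states before and after $I$, and the output on $I$. Try all strings of length $|I|$ from the first state with stack $\gamma_I$, and discard the runs that pop further. A surviving string behaves in the same way when appended to the true input before $I$. Since the machine is lossless, $x_I$ is the only survivor with the given output and final state.

Join the position of each pop to the position of the corresponding push by an \emph{arc}. Arcs do not cross, and every push or pop under an arc is matched under that arc. For $i<j$, call the set of arcs from $W_i$ to $W_j$ a \emph{bundle} if it is nonempty. The bundles form a non-crossing graph on the windows, so there are at most $2r$ of them.

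Let $(a,b)$ and $(a',b')$ be the outermost and innermost arcs of a bundle. Put $I=[a,a']$ and $J=[b',b]$. A push or pop in $I\cup J$ is matched in $I\cup J$, and an arc from $I$ to $J$ belongs to the bundle. Thus every arc with an end in $I\cup J$ either belongs to the bundle or has both ends in the same one of the two intervals. It follows that intervals of different bundles are disjoint, that $I$ is closed, and that $\gamma_J$ consists exactly of the symbols left on the stack by $I$.

If $i\ge1$, we make $(I,J)$ a pair. Then $\gamma_J$ can be computed from $x_I$ and the state before $I$, so \eqref{e.decode} gives \eqref{e.pair}. If $i=0$, we put $J$ in the second class. This produces at most $4r$ intervals.

What is left of $W_1,\dots,W_r$ forms at most $5r$ maximal intervals within windows. A pop in one of these is matched in its own window. Its arc cannot pass over an end of a bundle arc, so it is matched in its own interval. These intervals are therefore closed.
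\end{proof}

\begin{lemma}\label{l.two}
For each $C$ in $\pd$ and each $\epsilon>0$ there is $F$ in $\fs$ with $|F(x)|\le2|C(x)|+\epsilon|x|$ for all $x$.
\end{lemma}

\begin{proof}
For a constant $k$, let $F$ read blocks of length $k$ and write a shortest prefix-free program for each, using a finite table. Its state holds the incomplete block, so $F$ is lossless.

Apply Lemmas \ref{l.simple} and \ref{l.cut} to $C$, with $W_0$ empty and the complete blocks as the other windows. A closed interval has $K(x_I)\le c(I)+O(\log k)$. A pair has
\begin{equation}\label{e.half}
K(x_I)+K(x_J)\le2K(x_I)+K(x_J\mid x_I)+O(1)\le2\bigl(c(I)+c(J)\bigr)+O(\log k).
\end{equation}
The complexity of a block is at most the sum of the complexities of its intervals plus $O(\log k)$. Hence $|F(x)|\le2|C(x)|+O(|x|\log k/k)$, with a constant independent of $k$. Take $k$ large.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t.main}]
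Clearly $\alpha\le\beta$. Each of the following comparisons holds on all long prefixes, so it applies to $\alpha$ and to $\beta$. The identity map gives $f\le1$, and $p\le f$ is immediate. A finite-state compressor that appends its final state is an online compressor with constant space. This gives $g\le f$ and, by Lemma \ref{l.small}, $\ell\le f$. Lemma \ref{l.two} gives $f\le2p$. Lemma \ref{l.small} gives $\ell\le g$ in range I, and Lemma \ref{l.large} gives $g\le\ell$ in ranges III and IV. Finally, linear space suffices to simulate a pushdown compressor and append its state, so $g\le p$ in range IV.
\end{proof}

\subsection{Repetition does not help a pushdown compressor}\label{s.passes}

A stack returns its contents in reverse order. So when a list of random words is repeated in the same order, the stack almost never offers the word that is currently being read. We need this with some extra material between the words.

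Let $u=u_1\cdots u_M$ with $|u_i|=L$. A \emph{forward pass} is a string $u_1z_1u_2z_2\cdots u_Mz_M$, and a \emph{backward pass} is a string $u_M^{-1}z_M\cdots u_1^{-1}z_1$. The $z_i$ are called \emph{fillers}. They may be empty and may change from pass to pass.

\begin{lemma}\label{l.passes}
Let $X$ have length $N$ and consist of a preamble of length $e$ followed by $t$ passes. Suppose that $K(u\mid w)\ge ML-O(\log N)$ and that every filler has complexity $O(\log N)$. Then a compressor in $\pd$ that has read $w$ writes at least
\[
\theta\,tML-O(tM\log N+tL+e)
\]
symbols on $X$, where $\theta=1/2$. One can take $\theta=1$ if all passes are forward, or if the compressor is finite-state.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l.cut}. The window $W_0$ is $w$ together with the preamble. The other $tM$ windows are the strings $u_i^{\pm1}z_i$, and we call $i$ the \emph{label} of such a window.

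Let $U_i$ be the tuple consisting of $w$ and all $u_j$ with $j\ne i$. For an interval $I$ in a window with label $i$, let $\|I\|$ be the number of its positions outside the filler. Given $w$, we can describe $u$ by the $ML-\|I\|$ symbols that $I$ does not cover, a program for $x_I$ given $U_i$, and $O(\log N)$ further symbols. Therefore
\begin{equation}\label{e.random}
K(x_I\mid U_i)\ge\|I\|-O(\log N).
\end{equation}
The numbers $\|I\|$ add up to $tML$, and there are at most $9tM$ intervals.

For a closed interval, \eqref{e.decode} and \eqref{e.random} give $c(I)\ge\|I\|-O(\log N)$. This settles the finite-state case, where all intervals are closed.

Let $J$ be in the second class. Then $\gamma_J$ consists of some number $e_J$ of symbols pushed during the preamble, followed by consecutive symbols from among the top $N$ of the stack left by $w$. So $K(\gamma_J\mid w)=O(e_J+\log N)$, and hence $c(J)\ge\|J\|-O(e_J+\log N)$. The numbers $e_J$ add up to at most $e$.

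For a pair, \eqref{e.half} and \eqref{e.random} give $c(I)+c(J)\ge\half(\|I\|+\|J\|)-O(\log N)$. Summing over all intervals proves the bound with $\theta=1/2$.

Now suppose that all passes are forward, and consider a pair $(I,J)$ where $J$ has label $i$. If $I$ has a different label, then $K(x_I\mid U_i)=O(\log N)$. In that case \eqref{e.pair} and \eqref{e.random} give $c(J)\ge\|J\|-O(\log N)$. A pair with equal labels joins two different passes. Two such pairs cannot join the same two passes, because they would cross. The graph they form on the passes is non-crossing, so there are at most $2t$ of them. Ignoring their intervals $J$ loses at most $2tL$.
\end{proof}

\subsection{A sequence with prescribed ratios}\label{s.zones}

Fix $s$ and $\alpha\le\beta$ in $\Pi_s$. We build $S$ as a concatenation of \emph{zones}. There is one type of zone for each vertex of $\Pi_s$, and we mix the types in the right proportions. The methods carry their memory from one zone to the next, so each zone is chosen in view of the whole prefix before it.

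Let $a=a(n)$ be a nondecreasing function whose values are powers of $4$. Let it tend to infinity so slowly that $a(n)\le\min\{s(n),\log\log n\}$ for large $n$, and
\begin{equation}\label{e.slow}
s(an)=o\Bigl(\frac{n}{a^3\log n}\Bigr)\ \text{ in ranges I and II},\qquad
s(an)=o\Bigl(\frac na\Bigr)\ \text{ in range III}.
\end{equation}
This is possible because \eqref{e.slow} holds for each constant $a$.

The table gives the types, the vector $(f,p,\ell,g)$ assigned to each, and the ranges in which it is used. Most types have a plain and a mirrored version, which we count as different types.
\begin{center}
\begin{tabular}{c|c|c|c}
type & plain & mirrored & ranges\\ \hline
$\ty O$ & $(0,0,0,0)$ & & all\\
$\ty A$ & $(1,1,0,0)$ & $(1,\half,0,0)$ & all\\
$\ty B$ & $(1,1,1,0)$ & $(1,\half,1,0)$ & II, III, IV\\
$\ty C$ & $(1,1,1,1)$ & $(1,\half,1,1)$ & I, II, III\\
$\ty C$ & $(1,1,1,1)$ & $(1,\half,1,\half)$ & IV\\
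$\ty D$ & $(1,1,0,1)$ & $(1,\half,0,1)$ & I, II\\
$\ty E$ & & $(1,\half,\half,\half)$ & IV
\end{tabular}
\end{center}
In each range, $\Pi_s$ is the convex hull of the vectors used. Indeed, it is the convex hull of the origin and its section at $f=1$. In ranges I--III this section is the product of the interval $\half\le p\le1$ with a triangle or a square. In range IV we cut the prism of range III with $g\le p$. This replaces the vertex $(1,\half,1,1)$ by $(1,\half,1,\half)$ and $(1,\half,\half,\half)$.

We now define the zone $Z$ of each type that follows a prefix $w$. Throughout, $n=|w|$ is large and $a=a(n)$.

\paragraph{Type $\ty O$.} The zone consists of $\lceil\sqrt n\,\rceil$ zeros.

\paragraph{Types $\ty A,\ty B,\ty C,\ty E$.} The zone starts with fewer than $a$ zeros, which bring the length to a multiple of $a$. It continues with a list of \emph{cells}, each with its own \emph{seed} $u\in\Sigma^m$. A plain cell is $u^t$ and a mirrored cell is $u^t(u^{-1})^t$. We call $u^t$ and $(u^{-1})^t$ its \emph{sides}. The number $m$ is a power of $4$, and the parameters are as follows.
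\begin{center}
\begin{tabular}{c|c|c|c}
type & $m$ & $t$ & number of cells\\ \hline
$\ty A$ & $a$ & $a$ & $\lceil\sqrt n\,\rceil$\\
$\ty B$ & $2\log n\le m<8\log n$ & $a$ & $\lceil\sqrt n\,\rceil$\\
$\ty C$ & $n/(4a)<m\le n/a$ & $1$ & $1$\\
$\ty E$ & $a$ & $1$ & $\lceil\sqrt n\,\rceil$
\end{tabular}
\end{center}
In all cases $a$ divides $m$. For a given cell, let $w'$ be the whole prefix before it.

For types $\ty B$ and $\ty C$, put $\Lambda=\lceil\log n+\log\log n\rceil\le m$ and regard $u$ as a cyclic word. A \emph{segment} is a set of $\Lambda$ cyclically consecutive positions of $u$. A segment spelling $y$ is \emph{fresh} if neither $y$ nor $y^{-1}$ occurs in $w'$ or in the rest of the cyclic word.

We choose the seeds so that the following conditions hold.
\begin{enumerate}
\item[(S1)] The concatenation $\bar u$ of the seeds of $Z$ satisfies $K(\bar u\mid w)\ge|\bar u|-3$.
\item[(S2)] All but a fraction $4/m$ of the cells satisfy $K(u\mid w')\ge m-\log m$.
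\item[(S3)] For types $\ty B$ and $\ty C$, all but a fraction $16/\log n$ of the segments of the seeds are fresh.
\end{enumerate}
To see that this is possible, draw the seeds uniformly and independently. Condition (S1) fails with probability at most $1/8$. A given cell violates the inequality in (S2) with probability at most $1/m$. A given segment fails to be fresh with probability at most $2(|w'|+m)\sigma^{-\Lambda}\le4/\log n$. By Markov's inequality, each of (S2) and (S3) fails with probability at most $1/4$.

\paragraph{Type $\ty D$.} This is the zone on which Lempel-Ziv beats space $o(n/\log n)$. Put $L=a\lceil\log n\rceil$ and $t=aL$, and choose $M\equiv1\pmod a$ with $M\sim n/(a^2L^2)$. Then
\[
m:=ML\sim\frac{n}{a^3\log n},\qquad tML\sim\frac na .
\]
Choose a seed $u=u_1\cdots u_M$ with $|u_i|=L$ and $K(u\mid w)\ge m$. Call the strings $u_i$ and $u_i^{-1}$ \emph{keywords}. The $2M$ keywords are distinct, and none of them occurs in $w000\cdots$. Otherwise we could save $L/2-O(\log n)$ symbols in describing $u$ from $w$, which is impossible because $L/\log n\to\infty$.

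A \emph{pad} is the shortest nonempty run of zeros after which Lempel-Ziv has just completed a phrase and the length of the prefix is a multiple of $a$.

\begin{claim}\label{c.pad}
After any prefix a pad exists, and it meets at most $2a$ phrases.
\end{claim}

\begin{proof}
Append zeros until a phrase is completed. The next phrases are $0^{d+1},0^{d+2},\dots$ for some $d\ge0$. The first $j$ of them have total length $T_{d+j}-T_d$, where $T_i=i(i+1)/2$. Modulo $a$ the sequence $T_i$ has period $2a$. For $0\le i<i'<a$ we have $2(T_{i'}-T_i)=(i'-i)(i'+i+1)$. One factor is odd and the other lies strictly between $0$ and $2a$. Since $a$ is a power of two, $T_0,\dots,T_{a-1}$ are distinct modulo $a$. Hence some $j<2a$ gives the required residue.
\end{proof}

The preamble of the zone consists of a pad, a training part, and another pad. In the training part we go through the keywords. As long as the current keyword is not in the dictionary, we append its shortest prefix that is not in the dictionary. Each appended string is one phrase.

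Let $v_1,v_2,\dots$ be the nonempty strings ordered by length and then alphabetically, and put
\[
Y_j=u_1v_j\,u_2v_j\cdots u_{M-1}v_j\,u_M .
\]
After the preamble, the plain and the mirrored zone continue with
\[
Y_1z\;Y_2z\cdots Y_tz\qquad\text{and}\qquad
Y_1z\,Y_1^{-1}z\;Y_2z\,Y_2^{-1}z\cdots Y_tz\,Y_t^{-1}z
\]
respectively, where each $z$ stands for the pad at that point. Note that $a$ divides $|Y_j|$.

The training part has length at most $2ML^2=o(tML)$, and $|v_j|=O(\log t)=o(L)$ for $j\le t$. A phrase completed within the first $n'$ symbols has length at most $\sqrt{2n'}$, since all its prefixes are phrases. By Claim \ref{c.pad} the pads thus have total length $O(ta\sqrt n)=o(tML)$. Hence $|Z|\sim tML$ in the plain case and $|Z|\sim2tML$ in the mirrored case.

\paragraph{The order of the zones.} Every zone that starts after $n$ symbols has length between $\sqrt n$ and $o(n)$. Let $\mathbf v_\tau$ be the vector of type $\tau$, and write $\alpha=\sum_\tau\alpha_\tau\mathbf v_\tau$ and $\beta=\sum_\tau\beta_\tau\mathbf v_\tau$ as convex combinations. A position $i$ with $j!\le i<(j+1)!$ gives type $\tau$ the weight $\alpha_\tau$ if $j$ is even and $\beta_\tau$ if $j$ is odd.

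Let $d_\tau(n)$ be the total weight given to $\tau$ by the first $n$ positions, minus the number of these positions that lie in zones of type $\tau$. The numbers $d_\tau(n)$ add up to $0$. Start $S$ with a long run of zeros, counted as a zone of type $\ty O$. Afterwards, always append a zone of a type for which $d_\tau$ is largest, and so nonnegative. No $d_\tau$ can then fall below minus the length of the longest zone begun so far. It follows that $d_\tau(n)=o(n)$ for every $\tau$. This completes the construction of $S$.

\medskip
For the analysis, consider a prefix $x=S[1..n']$ with $n'\to\infty$. It meets $O(\sqrt{n'})$ zones. Call a zone that starts after $n$ symbols \emph{late} if it is contained in $x$ and $n'\le a(n)n$. The late zones cover all but $o(n')$ positions of $x$. Uniformly over the late zones we have $n\to\infty$ and $\log n\sim\log n'$.

Let $n_\tau$ be the total length of the late zones of type $\tau$, and put
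\[
(V_f,V_p,V_\ell,V_g)=\sum_\tau n_\tau\mathbf v_\tau .
\]
By the choice of the order, this vector equals $n'(\mu\alpha+(1-\mu)\beta)+o(n')$, where $\mu=\mu(n')\in[0,1]$ has lower limit $0$ and upper limit $1$. Since $\alpha\le\beta$,
\begin{equation}\label{e.limits}
\liminf_{n'\to\infty}\frac{(V_f,V_p,V_\ell,V_g)}{n'}=\alpha,\qquad
\limsup_{n'\to\infty}\frac{(V_f,V_p,V_\ell,V_g)}{n'}=\beta
\end{equation}
in each coordinate. It remains to show that the four methods compress $x$ to these four lengths.

\subsection{Lempel-Ziv on the sequence}

\begin{lemma}\label{l.S.lz}
$|\lz(x)|=V_\ell+o(n')$.
\end{lemma}

We first treat the two cases that depend on the details of the parsing.

\begin{claim}\label{c.D}
A zone $Z$ of type $\ty D$ meets $o(|Z|/\log n)$ phrases.
\end{claim}

\begin{proof}
After the preamble all keywords are in the dictionary, and no proper extension of a keyword is. Indeed, the phrases completed before the training part occur in $w000\cdots$, the training phrases have length at most $L$, and the phrases of the second pad are runs of zeros.

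We show by induction that a phrase starts at the beginning of $Y_j$, and that at this point the proper extensions of $u_i$ in the dictionary are exactly $u_iv_1,\dots,u_iv_{j-1}$, for every $i<M$. Under this hypothesis all proper prefixes of $u_iv_j$ are in the dictionary and $u_iv_j$ is not. So $Y_jz$ is parsed into $u_1v_j,\dots,u_{M-1}v_j$, then one phrase made of $u_M$ and some zeros, and then runs of zeros. The last of these phrases ends with the pad.

In the same way, before $Y_j^{-1}$ the proper extensions of $u_i^{-1}$ are exactly $u_i^{-1}v_1^{-1},\dots,u_i^{-1}v_{j-1}^{-1}$, for every $i>1$. These include all proper extensions shorter than $u_i^{-1}v_j^{-1}$, so $Y_j^{-1}z$ is parsed in the same manner. The keywords are distinct, have equal length, and differ from $0^L$. Hence no phrase extends a keyword other than the one indicated, and the induction continues.

The number of phrases is therefore $O(ML+t(M+a))=O(tM)=O(|Z|/L)$.
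\end{proof}

\begin{claim}\label{c.BC}
A zone $Z$ of type $\ty B$ or $\ty C$ meets at least $(1-o(1))|Z|/\log n$ phrases.
\end{claim}

\begin{proof}
Call a position of a cell \emph{fresh} if the $\Lambda$ symbols starting there lie within one side and are a copy of a fresh segment. By (S3), and since $\Lambda=o(mt)$, all but $o(|Z|)$ positions of $Z$ are fresh.

Let $y$ be the string of length $\Lambda$ at a fresh position of a cell $X$, and let $w'$ be the prefix before $X$. Consider a family of pairwise disjoint occurrences of $y$ in $w'X$. None lies inside $w'$. At most two straddle the start of $X$ or the boundary between its sides. Each of the others is a copy of a segment that meets the fresh one, so it contains a copy of one of the two end positions of the fresh segment. There are at most $4t$ such copies in $X$. The family thus has at most $4t+2$ members.

Suppose that a phrase contains the occurrence of $y$ at our fresh position and continues for $r$ more symbols. Then $r$ of its proper prefixes contain $y$. These are earlier phrases, so they give $r$ disjoint occurrences of $y$ in $w'X$. Therefore $r\le4t+2$. It follows that the fresh positions of $Z$ in any phrase are among its last $\Lambda+4t+2$ positions. As $\Lambda+4t+2\sim\log n$, the claim follows.
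\end{proof}

\begin{proof}[Proof of Lemma \ref{l.S.lz}]
By \eqref{e.lz} we have to show that $P(x)=(V_\ell+o(n'))/\log n'$. Only $O(\sqrt{n'})$ phrases cross a boundary between zones, and only $O(\sqrt{n'})$ are shorter than $\half\log n'$. So we may ignore the phrases that are not contained in late zones.

For the lower bound, Claim \ref{c.BC} covers types $\ty B$ and $\ty C$. A zone $Z$ of type $\ty E$ can be recovered from $w$, $|Z|$, and the pointers and last symbols of the phrases that meet it. Each phrase costs $\log n+O(1)$ symbols. By (S1) there are at least $(\half-o(1))|Z|/\log n$ such phrases. The other types contribute nothing to $V_\ell$.

For the upper bound, Claim \ref{c.D} covers type $\ty D$. Let $\tau$ be any other type and let $r\in\{0,\half,1\}$ be its $\ell$-coordinate. For $j=O(\log n')$, the late zones of type $\tau$ contain at most $\sigma^{rj}(n')^{o(1)}$ distinct strings of length $j$. This is clear for $\ty O$, $\ty B$ and $\ty C$. For $\ty A$ and $\ty E$, such a string is determined by $a$, the number of initial zeros of the zone that it covers, its offset in a cell, and the seeds of the cells that it meets. These seeds have total length at most $j/a+2a$ for $\ty A$ and $j/2+2a$ for $\ty E$, and $a\le\log\log n'$.

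Fix $\delta>0$. Since phrases are distinct, only $o(n'/\log n')$ phrases in these zones have length at most $(\log n')/(r+\delta)$. There are at most $(r+\delta)n_\tau/\log n'$ longer ones. Sum over $\tau$ and let $\delta$ tend to $0$.
\end{proof}

\subsection{Pushdown and finite-state compressors on the sequence}

\begin{lemma}\label{l.S.pd}
Every compressor in $\pd$ writes at least $V_p-o(n')$ symbols on $x$, and every compressor in $\fs$ writes at least $V_f-o(n')$. For each $\epsilon>0$, some compressor in $\ipd$ writes at most $V_p+\epsilon n'+o(n')$ symbols, and some compressor in $\fs$ writes at most $V_f+\epsilon n'+o(n')$.
\end{lemma}

\begin{proof}
For the lower bounds we use Lemma \ref{l.passes}. Consider a cell that satisfies the inequality in (S2). It consists of $t$ or $2t$ passes with $L=M=\sqrt m$, with no preamble and no fillers. Its length is at most $2m^2$, so the error term is $O(t\sqrt m\log m)=o(tm)$. The remaining cells form a vanishing fraction of their zone.

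A zone of type $\ty D$ consists of its preamble and $t$ or $2t$ passes. Its fillers are the strings $v_j^{\pm1}$ and the pads, all of complexity $O(\log n)$. The preamble has length $o(tML)$, and $tM\log n+tL=o(tML)$.

In plain zones all passes are forward. So on a late zone of a type other than $\ty O$, a pushdown compressor has rate at least $1-o(1)$ if the zone is plain and $\half-o(1)$ if it is mirrored. A finite-state compressor has rate at least $1-o(1)$ in both cases.

For the upper bounds let $k$ be a power of $4$. The compressor reads blocks $y\in\Sigma^k$, which also serve as stack symbols, and acts as follows.
\begin{itemize}
\item If $y=0^k$, it writes $0$.
\item Otherwise, if $y^{-1}$ is on top of the stack, it pops and writes $10$.
\item Otherwise it pushes $y$ and writes $11y$.
\end{itemize}
The incomplete block is held in the state. A pushdown transducer that maintains the same stack recovers the input from the output and the final state. So the compressor is in $\ipd$. Its output has length at most $2n'/k$ plus $k$ times the number of pushes.

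The stack never holds a block directly above its reverse. Consequently, reading $y$ and then $y^{-1}$ leaves the stack unchanged, whether $y$ is pushed, causes a pop, or is zero. By induction, the same holds for every string $Y0^jY^{-1}$ whose three parts consist of whole blocks. On such a string there are as many pushes as pops, so at most half of the blocks are pushed.

For large $n'$ we have $k\mid a$ in every late zone. All but a vanishing fraction of a mirrored zone is then covered by such strings, namely its cells or the strings $Y_jzY_j^{-1}$. A zone of type $\ty O$ causes at most two pushes. The output therefore has length at most $V_p+2n'/k+o(n')$.

Without the stack, the compressor that writes $0$ for $0^k$ and $1y$ for any other block $y$ achieves $V_f+n'/k+o(n')$. Take $k$ large.
\end{proof}

\subsection{Online compressors on the sequence}\label{s.online}

\begin{lemma}\label{l.S.on}
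Every online compressor with space $O(s)$ writes at least $V_g-o(n')$ symbols on $x$, and one of them writes at most $V_g+o(n')$. In ranges II and III the latter needs only logarithmic space.
\end{lemma}

\begin{proof}
We begin with the lower bound. In ranges I--III only types $\ty C$ and $\ty D$ contribute to $V_g$. A late zone $Z$ of either type contains $(1-o(1))|Z|/m$ disjoint passes. Each pass determines the seed, given $O(\log n)$ further symbols, so it has complexity at least $m-O(\log n)$. Since the zone is late, \eqref{e.slow} gives $s(n')\le s(an)=o(m)$. By Lemma \ref{l.subst} the compressor writes at least $(1-o(1))m$ symbols on each pass, as required.

In range IV only types $\ty C$ and $\ty E$ contribute, and the seeds of their late zones have total length $V_g-o(n')$. Apply $K(wZ)\ge K(w)+K(Z\mid w)-O(\log n')$ to each of the $O(\sqrt{n'})$ zones of $x$. With (S1) this gives $K(x)\ge V_g-o(n')$. Hence any computable one-to-one function maps $x$ to a string of length at least $V_g-o(n')$.

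For the upper bound we use a sliding window, as in \cite{ZL77}. Put $b=s(n')$ in range I, $b=\lceil8\log n'\rceil$ in ranges II and III, and $b=n'$ in range IV. The output is a list of self-delimiting instructions of the following kinds:
\begin{itemize}
\item append a given string $y$, at cost $|y|+O(1+\log|y|)$;
\item repeat $j$ times the appending of the symbol that lies $d\le b$ places back, at cost $O(1+\log(dj))$;
\item in range IV only, append the reverse of the last $j$ symbols, at cost $O(1+\log j)$.
\end{itemize}
The compressor reads blocks of length $b$ and remembers the previous block. It finds a shortest list of instructions for the current block by exhaustive search. This takes space $O(b)$, and the output determines the input.

Any list of instructions for all of $x$ can be split at the block boundaries, at an extra cost of $O((n'/b)\log b)=o(n')$. In range IV there is only one block, so no splitting is needed. It is thus enough to exhibit one list of cost $V_g+o(n')$.

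A zone of type $\ty O$ costs $O(\log n')$. In a cell of type $\ty A$ or $\ty B$ we have $m\le b$. Giving the first period of each side and copying the rest costs $2m+O(\log(mt))=o(mt)$. In range IV a mirrored cell of type $\ty C$ or $\ty E$ costs $m+O(\log m)$, which is asymptotically half of its length. Everything else is given literally.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t.main}]
Combine Lemmas \ref{l.S.lz}, \ref{l.S.pd} and \ref{l.S.on} with \eqref{e.limits}. The best-case ratios of $S$ form the vector $\alpha$, and the worst-case ratios form the vector $\beta$. The upper bounds are achieved by invertible pushdown compressors and, in ranges II and III, in logarithmic space. This gives the last assertion of the theorem.
\end{proof}

\section{Conclusion}\label{s.concl}

We have determined the joint best-case and worst-case ratios of finite-state, pushdown, Lempel-Ziv and online compression in each of the four ranges of space. The incomparability theorem of \cite{MMP} holds from space $\log n$ up to space $o(n/\log n)$, and neither end can be moved. Within that range the polytope of attainable ratios does not depend on the space bound.

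Our families of online compressors are closed under multiplying the space by a constant, so the theorem does not describe the transitions at a finer scale. It would be interesting to know the best ratio that can be guaranteed with exactly $cn/\log n$ bits of memory, as a function of $c$ and of the Lempel-Ziv ratio. We have also not treated space bounds that oscillate between ranges, or the visibly pushdown compressors considered in \cite{MMP}.

\end{document}
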